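\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\title[K-stability of the Fano model of a blow-up of $\PP^4$]{K-stability of the Fano model of the blow-up of $\PP^4$ at eight points}
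\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The blow-up of $\PP^4$ at eight general points is isomorphic in codimension one to a smooth Fano fourfold of Picard number $9$. This fourfold is a moduli space of rank two sheaves on a del Pezzo surface of degree $1$. We prove that it is K-stable for every smooth del Pezzo surface of degree $1$, so that it admits a K\"ahler--Einstein metric.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

K\"ahler--Einstein metrics exist on exactly those Fano manifolds that are K-polystable \cite{Ber16,CDS15,Tia15}. The Calabi problem for a family of Fano manifolds asks which members have this property. Its model case is the blow-up of $\PP^2$ at $1\leq k\leq8$ points in general position, which is K\"ahler--Einstein precisely when $k\geq3$ \cite{TY87,Tia90}. The main tools in higher dimensions are the $\delta$-invariant of \cite{FO18,BJ20} and the method of Abban and Zhuang \cite{AZ22} for bounding it from below.

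For threefolds, the answer for a general member of each family is given in \cite{ACC23}. Much less is known for fourfolds, where the solved cases include toric fourfolds \cite{WZ04} and cubic fourfolds \cite{Liu22}. Fano manifolds that arise as moduli spaces of sheaves are of particular interest. For bundles on curves, their K-stability is Problem~9 of \cite{XZ26}, and the case of rank two and odd degree was settled by Cheltsov and Ross \cite{CR26}. Here we solve the Calabi problem for the following moduli spaces of sheaves on surfaces.

\begin{definition}
Let $\Sigma$ be a smooth del Pezzo surface of degree $1$. We denote by $Y_\Sigma$ the moduli space of torsion-free sheaves on $\Sigma$ of rank $2$, with $c_1=-K_\Sigma$ and $c_2=2$, that are semistable with respect to $-K_\Sigma$.
\end{definition}

These spaces were studied by Casagrande, Codogni and Fanelli, who built on work of Mukai.

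\begin{theorem}[{\cite{Muk05,CCF19}}]\label{thm:CCF}
The variety $Y_\Sigma$ is a smooth Fano fourfold of Picard number $9$, and $(-K_{Y_\Sigma})^4=13$. Write $\Sigma$ as a blow-up of $\PP^2$ at eight points, and let $X$ be the blow-up of $\PP^4$ at the eight associated (Gale dual) points. Then there is a birational map $X\dashrightarrow Y_\Sigma$ that is an isomorphism in codimension one.
\end{theorem}

The family is extremal in two respects. Eight is the largest number of general points of $\PP^4$ whose blow-up is log Fano \cite{AM16}. Nine is the largest Picard number of a Fano fourfold that is not a product of surfaces \cite{Cas25}. The automorphism group of $Y_\Sigma$ is that of $\Sigma$, so it has order $2$ in general, and the system $|-K_{Y_\Sigma}|$ has a curve in its base locus \cite{CCF19,Xie}. To our knowledge, no member of the family was known to be K-semistable.

Our main result is the following.

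\begin{theorem}\label{main theorem}
For every smooth del Pezzo surface $\Sigma$ of degree $1$, we have
\[
\delta(Y_\Sigma)\geq\frac{585}{536}>1.
\]
In particular, $Y_\Sigma$ is K-stable and admits a K\"ahler--Einstein metric.
\end{theorem}

No generality assumption is made on $\Sigma$. We do not claim that the constant is optimal. K-stability is also defined for varieties with big anticanonical class \cite{Xu23}, and we obtain a four-dimensional analogue of the case $k=8$ above.

\begin{corollary}\label{cor:blow-up}
Every blow-up $X$ of $\PP^4$ as in Theorem \ref{thm:CCF} is uniformly K-stable. This applies to the blow-up of $\PP^4$ at eight general points.
\end{corollary}

The proof uses the fact that the Hilbert square $\Sigma^{[2]}$ is a blow-up of $Y_\Sigma$. Each curve $C\in|-K_\Sigma|$ then gives an anticanonical divisor $B\subset Y_\Sigma$, which is birational to a smooth threefold $V$ fibred in one-point blow-ups $G$ of $\Sigma$. We refine the anticanonical series first by $B$ and then by $G$. We do not compute Zariski decompositions on $V$. Instead, one family of curves shows that the refinement by $G$, which has volume $13$, is contained in an explicit series of volume $14$. This loss is small enough. Table \ref{Table} lists the steps.

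\begin{table}[ht]
\caption{The estimates leading to Theorem \ref{main theorem}}\label{Table}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cll}
\hline
Dimension & Estimate & Reference\\
\hline\hline
$2$ & $\delta_y(G;M_a)\geq(1+2a)/(\frac23+2a+a^2)$ & Lemma \ref{lem:fibre}\\
$3$ & $\delta_y(V;L_V)\geq\frac{117}{134}$ & Proposition \ref{prop:threefold}\\
$4$ & $\delta(Y_\Sigma)\geq\frac54\cdot\frac{117}{134}$ & Subsection \ref{subsec:fourfold}\\
\hline
\end{tabular}
\end{table}

Section \ref{sect:prelim} contains background on K-stability, two local estimates along divisors with nodes or cusps, and the description of $\Sigma^{[2]}\to Y_\Sigma$. Theorem \ref{main theorem} and Corollary \ref{cor:blow-up} are proved in Section \ref{sect:main}.

\section{Preliminaries}\label{sect:prelim}

All varieties are defined over $\C$. A cusp always means an ordinary cusp, and lc stands for log canonical.

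\subsection{K-stability}

Let $X$ be a smooth projective variety of dimension $n$, and let $M$ be a nef and big $\Q$-divisor on $X$. For a prime divisor $F$ over $X$, we write $A_X(F)$ for its log discrepancy and $C_X(F)$ for its center. Suppressing pullbacks, we put
\[
\tau(M;F)\coloneqq\sup\{t\mid\vol(M-tF)>0\},\qquad
S(M;F)\coloneqq\frac1{M^n}\int_0^\infty\vol(M-tF)\,\mathrm dt.
\]
For a point $x\in X$, we put
\[
\delta_x(X;M)\coloneqq\inf_{x\in C_X(F)}\frac{A_X(F)}{S(M;F)}.
\]
When $X$ is Fano, $\delta(X)\coloneqq\inf_x\delta_x(X;-K_X)$.

Suppose that $mM$ is Cartier and that $N_m\coloneqq h^0(X,mM)>0$. A basis $s_1,\dots,s_{N_m}$ of $H^0(X,mM)$ defines the \emph{$m$-basis type divisor} $\frac1{mN_m}\sum_i\operatorname{div}(s_i)$. The largest order of such a divisor along $F$ is denoted by $S_m(M;F)$. It is attained when the basis is \emph{compatible} with $F$, that is, when each step of the filtration by $\ord_F$ is spanned by basis vectors. Any two prime divisors over $X$ admit a common compatible basis \cite[Lemma 3.1]{AZ22}.

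\begin{theorem}[{\cite[Section 3 and Theorem B]{BJ20}}]\label{thm:BJ}
The following statements hold.
\begin{enumerate}[(1)]
\item We have $S_m(M;F)\leq\tau(M;F)\leq(n+1)S(M;F)$ and $\lim_m S_m(M;F)=S(M;F)$.
\item For every $\varepsilon>0$, there is an integer $m_0$, independent of $F$, such that $S_m(M;F)\leq(1+\varepsilon)S(M;F)$ for $m\geq m_0$.
\item A Fano manifold $X$ is uniformly K-stable if and only if $\delta(X)>1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Xu23}}]\label{thm:Xu}
Suppose that $-K_X$ is big and that $X$ has an anticanonical model $Y$. Then $X$ is uniformly K-stable if and only if $Y$ is.
\end{theorem}

\subsection{Abban--Zhuang theory}

Let $V$ be a smooth projective threefold, $M$ a nef and big Cartier divisor, and $G\subset V$ a smooth prime divisor. The \emph{refinement} of $M$ by $G$ consists of the spaces
\[
U_{m,j}\coloneqq\operatorname{im}\left(H^0(V,mM-jG)\to H^0\bigl(G,(mM-jG)|_G\bigr)\right).
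\]
We have
\begin{equation}\label{eq:SG}
S(M;G)=\frac1{M^3}\lim_{m\to\infty}\frac6{m^4}\sum_jj\dim U_{m,j}.
\end{equation}
For a prime divisor $F$ over $G$, put
\begin{equation}\label{eq:SU}
S(U_{\bullet,\bullet};F)\coloneqq\frac1{M^3}\int_0^\infty\limsup_{m\to\infty}\frac6{m^3}\sum_j\dim\{s\in U_{m,j}\mid\ord_F(s)\geq mt\}\,\mathrm dt.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{AZ22}}]\label{thm:AZ}
For every point $y\in G$, we have
\[
\delta_y(V;M)\geq\min\left\{\frac1{S(M;G)},\ \inf_{y\in C_G(F)}\frac{A_G(F)}{S(U_{\bullet,\bullet};F)}\right\}.
\]
\end{theorem}

We will also refine by singular divisors. For this we use the compatible basis argument of \cite{AZ22} directly, by means of the next two lemmas.

\begin{lemma}\label{lem:adjunction}
Let $x$ be a point of a smooth variety $Y$. Let $B\subset Y$ be a prime divisor that is given, in \'etale coordinates $(z_1,z_2,\dots)$ at $x$, by one of the equations
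\[
z_2=0,\qquad z_1z_2=0,\qquad z_2^2=z_1^3.
\]
Let $\mu\colon V\to B$ be a morphism that is the normalization over a neighborhood of $x$, and let $\Gamma$ be an effective $\Q$-divisor on $Y$ with $B\not\subset\Supp(\Gamma)$. If $(V,\mu^*\Gamma)$ is lc at every point of $\mu^{-1}(x)$, then $(Y,\frac12B+\Gamma)$ is lc at $x$.
\end{lemma}

\begin{proof}
We work \'etale locally. In the first case, $(Y,B+\Gamma)$ is lc at $x$ by inversion of adjunction \cite[Theorem 7.5]{Kol97}. In the second case, the same theorem shows that $(Y,B_i+\Gamma)$ is lc at $x$ for each of the two branches $B_i$ of $B$. We take the average of these two boundaries.

In the third case, consider the double cover
\[
\Phi\colon Y'\to Y,\qquad (t,s,z_3,\dots)\longmapsto(t^2,t^3+s,z_3,\dots).
\]
Then $\Phi^*B=B_1+B_2$, where $B_1=\{s=0\}$ and $B_2=\{s+2t^3=0\}$. Both $B_i$ are smooth, and both maps $B_i\to B$ are normalizations. As in the second case, the pair $(Y',\Phi^*(\frac12B+\Gamma))$ is lc at the origin. It stays lc after we subtract the ramification divisor from the boundary. We conclude by \cite[Proposition 5.20]{KM98}.
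\end{proof}

\begin{lemma}\label{lem:surface}
Let $M$ be a nef and big $\Q$-divisor on a smooth projective surface $G$, and let $R\subset G$ be an irreducible curve through a point $y$. For $0\leq u\leq\tau\coloneqq\tau(M;R)$, let $M-uR=P(u)+N(u)$ be the Zariski decomposition. Assume that $y\notin\Supp(N(u))$ for all $u$, and put
\[
b_1\coloneqq\int_0^\tau P(u)^2\,\mathrm du,\qquad b_2\coloneqq\int_0^\tau(P(u)\cdot R)^2\,\mathrm du.
\]
Then every prime divisor $F$ over $G$ with $y\in C_G(F)$ satisfies
\[
\int_0^\infty\vol(M-tF)\,\mathrm dt\leq A_G(F)\cdot
\begin{cases}
\max\{b_1,b_2\}, & \text{if $R$ is smooth at $y$},\\
b_1+b_2, & \text{if $R$ has a node at $y$},\\
\frac65b_1+\frac12b_2, & \text{if $R$ has a cusp at $y$}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $m$ be sufficiently divisible. Choose a basis of $H^0(G,mM)$ compatible with $F$ and $R$. Write its basis type divisor as $r_mR+\Theta_m$, where $R\not\subset\Supp(\Theta_m)$. Then $r_m\to b_1/M^2$, and
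\begin{equation}\label{eq:split}
S_m(M;F)=r_m\ord_F(R)+\ord_F(\Theta_m).
\end{equation}

Let $\nu\colon\widetilde R\to R$ be the normalization, and let $y'\in\nu^{-1}(y)$. Consider the basis vectors of order exactly $j$ along $R$. They all vanish along $jR+\lceil mN(j/m)\rceil$. After division by an equation of this divisor, they restrict to linearly independent sections of a line bundle on $\widetilde R$ of degree at most $d_j\coloneqq mP(j/m)\cdot R$. The orders of these sections at $y'$ add up to at most $d_j(d_j+1)/2$. Since $y\notin\Supp(N(j/m))$, we get
\[
\ord_{y'}(\nu^*\Theta_m)\leq c_m\coloneqq\frac1{mN_m}\sum_{0\leq j\leq m\tau}\frac{d_j(d_j+1)}2,
\qquad\text{and}\qquad c_m\to\frac{b_2}{M^2}.
\]

If $R$ is smooth at $y$, then $(G,R+\Theta_m/c_m)$ is lc at $y$ by inversion of adjunction. Hence \eqref{eq:split} is at most $\max\{r_m,c_m\}A_G(F)$.

In the other two cases, we use the standard inequality $\ord_F(\Theta_m)\leq\mult_y(\Theta_m)A_G(F)$. At a node, we have $\ord_F(R)\leq A_G(F)$ and $\mult_y(\Theta_m)\leq c_m$. At a cusp, we have $\ord_F(R)\leq\frac65A_G(F)$ and $2\mult_y(\Theta_m)\leq(\Theta_m\cdot R)_y\leq c_m$. In each case, we let $m\to\infty$ in \eqref{eq:split}.
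\end{proof}

\subsection{The Hilbert square model}\label{subsec:Hilb}

From now on, we fix a smooth del Pezzo surface $\Sigma$ of degree $1$, and put
\[
H\coloneqq-K_\Sigma,\qquad Y\coloneqq Y_\Sigma,\qquad L\coloneqq-K_Y.
\]
The base scheme of the pencil $|H|$ is a reduced point $o$. Each member of $|H|$ is an integral curve of arithmetic genus $1$ that is smooth at $o$. It is either smooth or has a single node or cusp.

Let $\Sigma^{[2]}$ be the Hilbert scheme of subschemes of length $2$. Let $W$ be the blow-up of $\Sigma\times\Sigma$ along the diagonal, with exceptional divisor $\Delta$, and put $H_i\coloneqq\pr_i^*H$ on $W$. The quotient map $\rho\colon W\to\Sigma^{[2]}$ is a double cover ramified along $\Delta$, and $(\pr_1,\rho)$ identifies $W$ with the universal subscheme in $\Sigma\times\Sigma^{[2]}$. We have the standard formulas
\begin{equation}\label{eq:taut}
\rho^*(-K_{\Sigma^{[2]}})\sim H_1+H_2,\qquad
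\rho^*\det\bigl(\cO_\Sigma(2H)^{[2]}\bigr)\cong\cO_W(2H_1+2H_2-\Delta),
\end{equation}
where $\cO_\Sigma(2H)^{[2]}=\rho_*\pr_1^*\cO_\Sigma(2H)$ is the tautological bundle.

Let $E\subset\Sigma^{[2]}$ be the locus of subschemes that are contained in a member of $|H|$. If $s_0,s_1$ is a basis of $H^0(\Sigma,H)$, then the section $s_0\boxtimes s_1-s_1\boxtimes s_0$ has divisor $\Delta+\rho^*E$ on $W$. Therefore
\begin{equation}\label{eq:E}
\rho^*E\sim H_1+H_2-\Delta.
\end{equation}
The divisor $E$ is irreducible, because the fibres $C^{[2]}$ of $E\to|H|$ are surfaces and the general one is irreducible.

The next proposition is an application of the Serre construction. We include a proof for completeness.

\begin{proposition}\label{prop:Hilb}
There is a morphism $\pi\colon\Sigma^{[2]}\to Y$ that is the blow-up of a smooth surface $T\subset Y$ and has exceptional divisor $E$. For each $x\in T$, there is a curve $C_0\in|H|$ such that $\pi^{-1}(x)\subset C_0^{[2]}$. Moreover,
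\begin{equation}\label{eq:L}
\rho^*\pi^*L\sim2H_1+2H_2-\Delta.
\end{equation}
\end{proposition}

\begin{proof}
Since $c_1\cdot H=1$ is odd, the sheaves parametrized by $Y$ are exactly the slope stable ones.

Let $Z\in\Sigma^{[2]}$. By Serre duality, the space $\Ext^i(\cI_Z(H),\cO_\Sigma)$ is dual to $H^{2-i}(\Sigma,\cI_Z)$. It has dimension $1$ for $i=1$ and vanishes otherwise. Thus there is a unique nonsplit extension
\begin{equation}\label{eq:Serre}
0\to\cO_\Sigma\to\cF_Z\to\cI_Z(H)\to0,
\end{equation}
and these extensions form a flat family locally over $\Sigma^{[2]}$.

We claim that $\cF_Z$ is stable. Otherwise, it has a rank one subsheaf of degree at least $1$. This subsheaf embeds in $\cI_Z(H)$, and its image is $\cI_{Z'}(H)$ for a finite subscheme $Z'\supset Z$. So \eqref{eq:Serre} splits over $\cI_{Z'}(H)$. However, $\Ext^1(-,\cO_\Sigma)$ vanishes on sheaves of finite length, so the map
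\[
\Ext^1(\cI_Z(H),\cO_\Sigma)\to\Ext^1(\cI_{Z'}(H),\cO_\Sigma)
\]
is injective. This is a contradiction. Hence $Z\mapsto[\cF_Z]$ defines a morphism $\pi\colon\Sigma^{[2]}\to Y$.

Conversely, let $[\cF]\in Y$. Riemann--Roch gives $\chi(\cF)=1$, and stability gives $H^2(\Sigma,\cF)=0$. So $\cF$ has a nonzero section. Every nonzero section $s$ spans a saturated subsheaf, by stability and the ampleness of $H$. It therefore exhibits $\cF$ as $\cF_{Z(s)}$ for some $Z(s)\in\Sigma^{[2]}$. Since $\cF$ is simple, the morphism $s\mapsto Z(s)$ is a bijection from $\PP(H^0(\Sigma,\cF))$ onto $\pi^{-1}([\cF])$.

By \eqref{eq:Serre}, we have $h^0(\cF_Z)=1+h^0(\cI_Z(H))$. This number is $2$ if $Z\in E$, and $1$ otherwise. Hence $\pi$ is birational, its exceptional locus is the prime divisor $E$, and its fibres have dimension at most $1$. As $Y$ is smooth, $\pi$ is the contraction of a $K_{\Sigma^{[2]}}$-negative extremal ray. A birational contraction of such a ray on a smooth variety, with fibres of dimension at most $1$, is the blow-up of a smooth subvariety of codimension $2$ \cite{And85,Wis91}.

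If $s,s'$ is a basis of $H^0(\Sigma,\cF)$, then $s\wedge s'$ is the image of $s'$ in $H^0(\Sigma,\cI_{Z(s)}(H))$, so it is nonzero. It defines a curve $C_0\in|H|$ that contains $Z(s)$ and does not depend on the basis. This proves the second assertion. Finally, \eqref{eq:L} follows from $K_{\Sigma^{[2]}}=\pi^*K_Y+E$, \eqref{eq:taut} and \eqref{eq:E}.
\end{proof}

\section{Main results and proofs}\label{sect:main}

We first construct the threefolds $V$. We then estimate the $\delta$-invariant on their fibres, on $V$, and finally on $Y$.

\subsection{Anticanonical divisors of $Y$}

Let $C\in|H|$, and let $\nu\colon\widetilde C\to C$ be its normalization. Let $V$ be the base change of $\pr_1\colon W\to\Sigma$ to $\widetilde C$. It is the blow-up of $\widetilde C\times\Sigma$ along the graph of $\nu$, so it is a smooth projective threefold. We keep the symbols $H_2$ and $\Delta$ for the pullbacks of these divisors to $V$.

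The threefold $V$ maps birationally onto the prime divisor
\[
B'\coloneqq\{Z\in\Sigma^{[2]}\mid Z\cap C\neq\varnothing\}.
\]
We have $\rho^*B'=\pr_1^*C+\pr_2^*C$, and hence $B'\equiv-K_{\Sigma^{[2]}}$. Since $Y$ is Fano, it follows that $B\coloneqq\pi(B')$ is a prime divisor in $|L|$. Let $\mu\colon V\to B$ be the induced birational morphism, and put $L_V\coloneqq\mu^*L$. Then $L_V$ is nef and $L_V^3=13$.

Let $G$ be the fibre of $V\to\widetilde C$ over a point with image $p\in C$. The second projection $\beta\colon G\to\Sigma$ is the blow-up of $p$. We denote its exceptional curve by $e$, and write $H$ for $\beta^*H$. Let $D\subset V$ be the strict transform of $\widetilde C\times C$. Then $D\sim H_2-\Delta$, and $D$ maps into $C^{[2]}$. By \eqref{eq:L}, we have
\begin{equation}\label{eq:classes}
L_V\equiv2G+H_2+D,\qquad L_V|_G\sim2H-e,\qquad D|_G=\beta^*C-e\sim H-e.
\end{equation}

\begin{lemma}\label{lem:choice}
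For every point $x\in Y$, one can choose $C\in|H|$ so that $x\in B$ and the following hold:
\begin{enumerate}[(1)]
\item the divisor $B$ has one of the three local forms in Lemma \ref{lem:adjunction} at $x$, and $\mu$ is the normalization over a neighborhood of $x$;
\item $\mu^{-1}(x)\cap D=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $V\to\Sigma^{[2]}$ is finite, and its scheme-theoretic fibre over $Z$ is $\nu^{-1}(Z\cap C)$. Consequently, if $Z\cap C$ is a reduced point at which $C$ is smooth, then $V\to B'$ is an isomorphism over a neighborhood of $Z$. We use this observation in both cases below.

\smallskip
\noindent\emph{Case: $x\notin T$.}
Here $\pi$ is an isomorphism over $x$, and $Z\coloneqq\pi^{-1}(x)$ lies on no member of $|H|$. Choose $p\in\Supp(Z)$ and $C\in|H|$ through $p$. Then (2) holds because $Z\not\subset C$. If $C$ is smooth at $p$, then (1) follows from the observation. If $C$ is singular at $p$, then it contains every subscheme of length $2$ supported at $p$. Thus $Z=\{p,q\}$ with $q\notin C$. \'Etale locally at $x$, the pair $(Y,B)$ is then $(\Sigma\times\Sigma,C\times\Sigma)$ at $(p,q)$, and $\mu$ is $\nu\times\mathrm{id}$. This gives (1).

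\smallskip
\noindent\emph{Case: $x\in T$.}
Put $\ell\coloneqq\pi^{-1}(x)$, and let $C_0$ be as in Proposition \ref{prop:Hilb}. Choose a smooth curve $C\in|H|$ different from $C_0$. Since $C\cap C_0$ is the reduced point $o$, the set $B'\cap\ell$ consists of those $Z\in\ell$ that contain $o$.

The subschemes containing $o$ form the image of the fibre $G$ over $o$. On this fibre, $H-e$ is nef. So $2H-e=H+(H-e)$ has positive degree on every curve other than $e$, and it has degree $1$ on $e$. As $\pi^*L\cdot\ell=0$, it follows that $\ell\not\subset B'$.

Now $B'\cdot\ell=-K_{\Sigma^{[2]}}\cdot\ell=1$. Thus $B$ contains $T$, and $B'$ meets $\ell$ at a single point $Z$. If $B$ were singular at $x$, its strict transform $B'=\pi^*B-E$ would contain $\ell$. So $B$ is smooth at $x$. Near $x$, the map $B'\to B$ is then the blow-up of the Cartier divisor $T$, which is an isomorphism. Finally, $Z\cap C$ is the reduced point $o$. This gives (2), and the observation gives (1).
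\end{proof}

The next lemma is the only information on base loci in $V$ that we need.

\begin{lemma}\label{lem:fixed}
Let $s\in H^0(V,mL_V)$ be a nonzero section that vanishes to order at least $j$ along a fibre $G$. Then $j\leq2m$ and $\ord_D(s)\geq j/3$.
\end{lemma}

\begin{proof}
The curves $\widetilde C\times\{q\}$ with $q\notin C$ cover a dense subset of $V$. They have degree $2$ with respect to $L_V$ and degree $1$ with respect to $G$. Hence $j\leq2m$.

Let $q_1,q_2$ be general points of $C$. The pencil $|\cO_C(q_1+q_2)|$ defines a flat double cover $\varphi\colon C\to\PP^1$. Its fibres give a morphism $\PP^1\to\Sigma^{[2]}$, under which the universal subscheme $W$ pulls back to $C$. The resulting map $C\to W$ induces a section $\gamma\subset D$ of $V\to\widetilde C$. Generically, $\gamma$ is the graph of the covering involution of $\varphi$. Therefore $\gamma$ passes through $(q_1,q_2)$, and
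\[
G\cdot\gamma=H_2\cdot\gamma=1.
\]
By \eqref{eq:taut} and \eqref{eq:L}, the degree of $\pi^*L$ on $\PP^1$ is
\[
\deg\varphi_*\cO_C(2H)=\chi(\cO_C(2H))-2=0.
\]
So $L_V\cdot\gamma=0$, and \eqref{eq:classes} gives $D\cdot\gamma=-3$.

Write $\operatorname{div}(s)=jG+\ord_D(s)D+\Omega$, where $\Omega$ is effective and does not contain $D$. The curves $\gamma$ cover a dense subset of $D$, so a general one is not contained in $\Supp(\Omega)$. Thus $0\leq\Omega\cdot\gamma=-j+3\ord_D(s)$.
\end{proof}

\subsection{Estimates on the fibres}

On a fibre $G$, put
\[
M_a\coloneqq H+a(H-e),\qquad 0\leq a\leq1.
\]
Let $\overline C\subset G$ be the strict transform of $C$. If $C$ is smooth at $p$, then $\overline C\sim H-e$ is an irreducible curve with $\overline C^2=0$, so $H-e$ is nef. If $C$ is singular at $p$, then $\overline C\sim H-2e$ and $\overline C^2=-3$. In that case $2H-e\equiv\frac32H+\frac12\overline C$ is nef, because it has degree $0$ on $\overline C$. In both cases, $M_a$ is nef and $M_a^2=1+2a$.

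\begin{lemma}\label{lem:fibre}
Let $y\in G\setminus D$, and let $F$ be a prime divisor over $G$ with $y\in C_G(F)$. Then, for $0\leq a\leq1$, we have
\[
\int_0^\infty\vol(M_a-tF)\,\mathrm dt\leq\left(\frac23+2a+a^2\right)A_G(F).
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that $a$ is rational. In each of four cases, we apply Lemma \ref{lem:surface} to $M_a$ and a suitable curve $R$.

\smallskip
\noindent\emph{Case 1: $y\in e$.}
The curve $C$ is smooth at $p$, since otherwise $e\subset D$ by \eqref{eq:classes}. Take $R=e$. For $0\leq u\leq1$, the divisor
\[
P(u)=M_a-ue=(1-u)H+(a+u)(H-e)
\]
is nef. We have $P(u)^2=(1+a)^2-(a+u)^2$ and $P(u)\cdot R=a+u$. Hence $\tau=1$, and
\[
b_1=\frac23+a,\qquad b_2=\frac13+a+a^2.
\]
Since $R$ is smooth and $\max\{b_1,b_2\}\leq\frac23+2a+a^2$, the assertion follows.

\smallskip
In the remaining cases, $y\notin e$, so that $\beta(y)\notin C$. Let $R$ be the strict transform of the member of $|H|$ through $\beta(y)$. This member meets $C$ only at $o$. The curve $R$ is smooth at $y$, or has a node or a cusp there. By Lemma \ref{lem:surface}, it suffices to check that
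\begin{equation}\label{eq:check}
b_1+b_2\leq\frac23+2a+a^2\qquad\text{and}\qquad 2b_1\leq5b_2.
\end{equation}
Indeed, the second inequality says that $\frac65b_1+\frac12b_2\leq b_1+b_2$.

\smallskip
\noindent\emph{Case 2: $p\neq o$, and $C$ is smooth at $p$.}
Here $R\sim H$. For $0\leq u\leq1$, the divisor
\[
P(u)=M_a-uR=(1-u)H+a(H-e)
\]
is nef. We have $P(u)^2=(1+a-u)^2-a^2$ and $P(u)\cdot R=1+a-u$. Hence $\tau=1$, and
\[
b_1=\frac13+a,\qquad b_2=\frac13+a+a^2.
\]
Thus \eqref{eq:check} holds.

\smallskip
\noindent\emph{Case 3: $C$ is singular at $p$.}
Again $p\neq o$ and $R\sim H$. We have $\tau=1+\frac a2$, and the Zariski decomposition is given by
\[
P(u)=
\begin{dcases}
(1-a-u)H+a(2H-e), & u\in[0,1-a],\\
\frac{2+a-2u}3\,(2H-e), & u\in[1-a,\tau],
\end{dcases}
\]
and
\[
N(u)=
\begin{dcases}
0, & u\in[0,1-a],\\
\frac{u+a-1}3\,\overline C, & u\in[1-a,\tau].
\end{dcases}
\]
The curve $\overline C$ does not contain $y$. Using $(2H-e)^2=3$ and $(2H-e)\cdot R=2$, we obtain
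\begin{align*}
b_1&=\int_0^{1-a}\bigl((1+a-u)^2-a^2\bigr)\,\mathrm du+\frac32a^3=\frac13+a+\frac{a^3}6,\\
b_2&=\int_0^{1-a}(1+a-u)^2\,\mathrm du+2a^3=\frac13+a+a^2-\frac{a^3}3.
\end{align*}
So $b_1+b_2=\frac23+2a+a^2-\frac{a^3}6$ and $b_1\leq b_2$. Thus \eqref{eq:check} holds.

\smallskip
\noindent\emph{Case 4: $p=o$.}
Here $R\sim H-e$. We have $\tau=1+a$, and
\[
P(u)=
\begin{dcases}
H+(a-u)(H-e), & u\in[0,a],\\
(1+a-u)H, & u\in[a,\tau],
\end{dcases}
\qquad
N(u)=
\begin{dcases}
0, & u\in[0,a],\\
(u-a)e, & u\in[a,\tau].
\end{dcases}
\]
On the first interval, $P(u)^2=1+2(a-u)$ and $P(u)\cdot R=1$. On the second, $P(u)^2=(P(u)\cdot R)^2=(1+a-u)^2$. Hence
\[
b_1=\frac13+a+a^2,\qquad b_2=\frac13+a.
\]
Since $a\leq1$, the inequalities \eqref{eq:check} hold.
\end{proof}

\subsection{The estimate on the threefold}

\begin{proposition}\label{prop:threefold}
For every $C\in|H|$ and every point $y\in V\setminus D$, we have
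\[
\delta_y(V;L_V)\geq\frac{117}{134}.
\]
\end{proposition}

\begin{proof}
Let $G$ be the fibre through $y$, and let $U_{\bullet,\bullet}$ be the refinement of $L_V$ by $G$. The normal bundle of $G$ is trivial. By Lemma \ref{lem:fixed}, we have $U_{m,j}=0$ for $j>2m$. For $j\leq2m$, division by an equation of $\lceil j/3\rceil D|_G$ gives an injection
\begin{equation}\label{eq:container}
U_{m,j}\hookrightarrow H^0\bigl(G,\,m(2H-e)-\lceil j/3\rceil(H-e)\bigr).
\end{equation}

Let $F$ be a prime divisor over $G$ with $y\in C_G(F)$. Since $y\notin D$, the map \eqref{eq:container} preserves $\ord_F$. The divisor $H-e$ is effective, and the volume function is continuous. Hence, for $0\leq u\leq2$ and $t\geq0$, we have
\begin{equation}\label{eq:limsup}
\limsup_{m\to\infty}\frac2{m^2}\dim\{s\in U_{m,\lfloor mu\rfloor}\mid\ord_F(s)\geq mt\}\leq\vol(M_{1-u/3}-tF).
\end{equation}
All these dimensions are at most $h^0(G,m(2H-e))=O(m^2)$. We may therefore apply Fatou's lemma to the sums over $j$ in \eqref{eq:SG} and \eqref{eq:SU}.

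For $t=0$, the right-hand side of \eqref{eq:limsup} equals $3-\frac{2u}3$. This gives
\[
S(L_V;G)\leq\frac3{13}\int_0^2u\left(3-\frac{2u}3\right)\mathrm du=\frac{38}{39}.
\]
Using Lemma \ref{lem:fibre} and the substitution $a=1-u/3$, we also get
\begin{align*}
S(U_{\bullet,\bullet};F)&\leq\frac3{13}\int_0^2\!\int_0^\infty\vol(M_{1-u/3}-tF)\,\mathrm dt\,\mathrm du\\
&\leq\frac9{13}A_G(F)\int_{1/3}^1\left(\frac23+2a+a^2\right)\mathrm da
=\frac9{13}\cdot\frac{134}{81}A_G(F)=\frac{134}{117}A_G(F).
\end{align*}
By Theorem \ref{thm:AZ}, we conclude that
\[
\delta_y(V;L_V)\geq\min\left\{\frac{39}{38},\frac{117}{134}\right\}=\frac{117}{134}.\qedhere
\]
\end{proof}

\subsection{The estimate on the fourfold}\label{subsec:fourfold}

Since $B$ is anticanonical, passing from $V$ to $Y$ improves the bound by the factor $\frac54$.

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $F$ be a prime divisor over $Y$, and fix a rational number $\lambda$ with
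\[
0<\lambda<\frac54\cdot\frac{117}{134}=\frac{585}{536}.
\]
We show that $A_Y(F)\geq\lambda S(L;F)$. Pick a point $x\in C_Y(F)$, and choose $C$ as in Lemma \ref{lem:choice}.

Take a basis of $H^0(Y,mL)$ compatible with both $F$ and $B$. Write its basis type divisor as $r_mB+\Gamma_m$, where $B\not\subset\Supp(\Gamma_m)$. Since $B\in|L|$, we have
\[
\lim_{m\to\infty}r_m=S(L;B)=\int_0^1(1-t)^4\,\mathrm dt=\frac15.
\]

Consider the basis vectors of order exactly $m-i$ along $B$. After division by an equation of $(m-i)B$, they pull back to linearly independent elements of $H^0(V,iL_V)$. We complete these to a basis. It follows that every prime divisor $F'$ over $V$ satisfies
\[
\ord_{F'}(\mu^*\Gamma_m)\leq\frac1{m\,h^0(Y,mL)}\sum_{i=1}^m i\,h^0(V,iL_V)\,S_i(L_V;F').
\]
We have $h^0(Y,mL)=\frac{13}{24}m^4+O(m^3)$ and $h^0(V,iL_V)=\frac{13}6i^3+O(i^2)$. Therefore
\[
\lim_{m\to\infty}\frac1{m\,h^0(Y,mL)}\sum_{i=1}^m i\,h^0(V,iL_V)=\frac45.
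\]
We apply Theorem \ref{thm:BJ}(2) to the terms with $i\geq m_0$, and Theorem \ref{thm:BJ}(1) to the finitely many other terms. For every $\varepsilon>0$ and all $m$ larger than a bound independent of $F'$, this yields
\[
\ord_{F'}(\mu^*\Gamma_m)\leq\left(\frac45+\varepsilon\right)S(L_V;F').
\]

Choose $\varepsilon$ such that $\lambda(\frac45+\varepsilon)\leq\frac{117}{134}$. The set $\mu^{-1}(x)$ is disjoint from $D$. So Proposition \ref{prop:threefold} shows that, for $m\gg0$, the pair $(V,\lambda\mu^*\Gamma_m)$ is lc at every point of $\mu^{-1}(x)$. By Lemmas \ref{lem:choice} and \ref{lem:adjunction}, the pair $(Y,\frac12B+\lambda\Gamma_m)$ is lc at $x$. Moreover, $\lambda r_m\leq\frac12$ for $m\gg0$. Hence
\[
A_Y(F)\geq\lambda\ord_F(r_mB+\Gamma_m)=\lambda S_m(L;F).
\]
Letting $m\to\infty$, we obtain $A_Y(F)\geq\lambda S(L;F)$.

This proves that $\delta(Y)\geq\frac{585}{536}$. By Theorem \ref{thm:BJ}(3), the fourfold $Y$ is uniformly K-stable, and hence K-stable. It admits a K\"ahler--Einstein metric by \cite{CDS15,Tia15}.
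\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blow-up}]
By Theorem \ref{thm:CCF}, the varieties $X$ and $Y_\Sigma$ are isomorphic in codimension one. So $-K_X$ is big, and $Y_\Sigma$ is the anticanonical model of $X$. The first assertion follows from Theorems \ref{main theorem} and \ref{thm:Xu}. The second follows because eight general points of $\PP^4$ are associated to eight general points of $\PP^2$.
\end{proof}

\end{document}
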